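\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumptions}
\newtheorem{example}[thm]{Example}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\T}{\mathbb T}
\newcommand{\LL}{\mathcal L}
\newcommand{\FF}{\mathcal F}
\newcommand{\MM}{\mathscr M}
\newcommand{\CC}{\mathscr C}
\newcommand{\Sc}{\mathbf S}
\newcommand{\Fb}{\bar F}
\newcommand{\eps}{\varepsilon}
\newcommand{\um}{\underline\mu}
\newcommand{\RV}{\mathrm{RV}}

\begin{document}

\title[Exact criteria for extremes of branching random walks]{Branching Random Walks and Semistable Point Processes: Necessary and Sufficient Conditions}
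\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the rescaled positions of a supercritical branching random walk with finite families converge as a point process on $\R\setminus\{0\}$. This happens if and only if the progeny mean is finite and the reproduction point process is attracted to a semistable point process along the Seneta--Heyde sequence. All limits are identified. In particular, the limit theorem of Bhattacharya, Hazra and Roy holds without the Kesten--Stigum condition, without identical marginals, and under any dependence between the size of a family and its displacements. When only the positive displacements are assumed regularly varying, we find the exact condition on the left tail for the rightmost particles to have a scaling limit. For i.i.d.\ steps it reads $\log x\,\PP(-2x<X\le -x)\to0$, which is strictly weaker than Durrett's condition.
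\end{abstract}

\maketitle

\section{Introduction}

A branching random walk is built from an almost surely finite point process $\LL=\sum_{i=1}^Z\delta_{X_i}$ on $\R$. An ancestor sits at the origin. Each particle $u$ receives an independent copy $\LL_u$ of $\LL$, and its children are placed at the atoms of $\LL_u$ shifted by the position of $u$. We write $|v|$, $X_v$ and $S_v$ for the generation, displacement and position of a particle $v$, and $Z_n$ for the size of generation $n$. Our only standing assumption is
\[
\mu:=\EE Z\in(1,\infty].
\]
We ask when there are constants $c_n>0$ such that
\begin{equation}\label{eq:Nn}
N_n=\sum_{|v|=n}\delta_{S_v/c_n}
\end{equation}
has a non-trivial weak limit away from the origin.

The first result of this kind is due to Durrett \cite{D}. He found the limit law of the rightmost position for i.i.d.\ displacements with a regularly varying right tail and with $\log x\,\PP(X\le-x)\to0$. Bhattacharya, Hazra and Roy proved convergence of $N_n$, first for i.i.d.\ displacements \cite{BHR1} and then for dependent ones \cite[Theorem 2.6]{BHR2}. The latter theorem is the closest to ours. It assumes that $\EE Z\log^+Z<\infty$, and that $(X_1,X_2,\dots)$ is independent of $Z$, has identical marginals and is regularly varying in $\R^{\mathbb N}$.

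Later work covers several types \cite{BMPR}, random environments \cite{BPal}, large deviations \cite{B}, branching L\'evy processes \cite{RSZ}, other heavy tails \cite{BDGP} and killing \cite{SR}. For i.i.d.\ steps, Maillard \cite{M2} compares the maximum with the largest step on general trees, and Ray, Hazra, Roy and Soulier \cite{RHRS} treat infinite progeny mean with a random normalisation. To our knowledge, the weak limit theorems in this literature give sufficient conditions only.

We prove two characterisations. Theorem~\ref{thm:line} answers the question on $\R\setminus\{0\}$ with no further hypothesis. Theorem~\ref{thm:half} answers it on $(0,\infty)$ when the positive displacements are regularly varying and the negative ones are arbitrary. In the second case the correct scale can be much smaller than the classical one, and it can also fail to exist.

Section~\ref{sec:main} contains the definitions and statements. Section~\ref{sec:thin} develops a Seneta--Heyde theorem that is uniform over a family of thinned trees, and Section~\ref{sec:limit} uses it to compute subsequential limits of $N_n$. The two theorems are proved in Section~\ref{sec:proofs}. Section~\ref{sec:cons} gives consequences and examples.

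\section{Preliminaries and Main Results}\label{sec:main}

\subsection{Point Processes and Regular Variation}

The state space $\X$ is either $\R_0=\R\setminus\{0\}$ or $\R_+=(0,\infty)$. Put $\X_\eps=\{x\in\X:|x|>\eps\}$. Let $\CC$ be the set of bounded Lipschitz functions $g:\R\to[0,\infty)$ that vanish off some $\X_\eps$. Let $\MM$ be the set of point measures on $\X$ that are finite on every $\X_\eps$, with the topology generated by the maps $\nu\mapsto\nu(g)=\int g\,d\nu$, $g\in\CC$. A finite point measure on $\R$ is viewed in $\MM$ by restriction. For $\X=\R_0$, convergence in $\MM$ is vague convergence on $[-\infty,\infty]\setminus\{0\}$ to a limit with no atoms at $\pm\infty$, as in \cite{BHR2}.

We write $\|\nu\|$ for the largest modulus of an atom of $\nu$ in $\X$, with $\|\emptyset\|=0$. The measure $\Sc_b\nu$ is obtained by multiplying all atoms by $b>0$. The maps $\nu\mapsto\|\nu\|$ and $(b,\nu)\mapsto\Sc_b\nu$ are continuous.

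A \emph{L\'evy measure} is a measure $m$ on $\MM_0=\MM\setminus\{\emptyset\}$ with $m(\|\nu\|>\eps)<\infty$ for all $\eps>0$. Put
\[
\ell_m(g)=\int(1-e^{-\nu(g)})\,m(d\nu).
\]
We write $m_n\to m$ if $\ell_{m_n}(g)\to\ell_m(g)$ for every $g\in\CC$. This is the Laplace functional form of the convergence of Hult and Lindskog \cite{HL}; see \cite{DTW}.

We use three standard facts. For the first two see \cite[Chapters 3 and 4]{K}, and \cite{BPl} for the restriction to Lipschitz functions. The third is convergence of types.
\begin{itemize}
\item[(F1)] Point processes $\mathcal P_n$ converge weakly to $\mathcal P$ if and only if $\EE e^{-\mathcal P_n(g)}\to\EE e^{-\mathcal P(g)}$ for all $g\in\CC$. They are tight if and only if $\|\mathcal P_n\|$ and each $\mathcal P_n(\X_\eps)$ are tight.
\item[(F2)] Let $k_n\to\infty$. The sum of $k_n$ independent copies of $\mathcal P_n$ converges weakly if and only if $k_n\PP(\mathcal P_n\in\cdot)\to m$ for a L\'evy measure $m$. The limit has Laplace functional $e^{-\ell_m}$, which determines $m$. In that case $k_n\PP(\|\mathcal P_n\|>x)\to m(\|\nu\|>x)$ at continuity points $x>0$.
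\item[(F3)] Let $r_n>0$, $Y_n\Rightarrow Y$ and $r_nY_n\Rightarrow Y'$, where $Y,Y'\ge0$ are finite and not almost surely zero. Then $r_n\to r\in(0,\infty)$ and $Y'\overset d=rY$.
\end{itemize}

Throughout, $\Fb(x)=\PP(\|\LL\|>x)$. Thus $\Fb$ is the tail of $\max_i|X_i|$ if $\X=\R_0$, and of $\max_iX_i$ if $\X=\R_+$.

\begin{defn}[{\bf Regular variation}]
We write $\LL\in\RV(\X,\alpha,m)$ if $\Fb$ is regularly varying with index $-\alpha<0$ and $\Fb(x)^{-1}\PP(\Sc_{1/x}\LL\in\cdot)\to m$ as $x\to\infty$, for a L\'evy measure $m$. Then $m(\Sc_b\,\cdot)=b^{-\alpha}m$ for all $b>0$, and $m(\|\nu\|>1)=1$.
\end{defn}

Potter's bounds, uniform convergence and asymptotic inversion for regularly varying functions are used as in \cite[Section 1.5]{BGT}.

\subsection{Norming Sequences}\label{sub:norm}

Let $f(s)=\EE s^Z$, let $f_k$ be its $k$th iterate, and let $q<1$ be the extinction probability. Conditioning on survival is indicated by $\PP^*$ and $\EE^*$. With $X^-=\max(-X,0)$, define
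\[
\psi_x(t)=\EE\Big[1-\prod_{i=1}^Z\big(1-te^{-X_i^-/x}\big)\Big],\qquad t\in[0,1],\ x\in(0,\infty].
\]
This function is increasing and concave in $t$. As $x\uparrow\infty$ it increases to $\psi_\infty(t)=1-f(1-t)$.

Suppose that $\mu<\infty$. Fix $t_*\in(0,1-q)$, so that $\psi_\infty(t_*)>t_*$. Then there are $\um>1$ and $x_*<\infty$ such that
\[
\um\le\mu_x(t):=\psi_x(t)/t\le\mu\qquad\text{for }x\ge x_*,\ 0<t\le t_*.
\]
For such $x$ and $t$ put
\begin{equation}\label{eq:tau}
\tau_x(t)=\int_t^{t_*}\frac{du}{u\log\mu_x(u)},\qquad\text{and define $a_n$ by }\ \tau_\infty(1/a_n)=n.
\end{equation}

The Seneta--Heyde theorem \cite{S1,H} provides constants $\tilde a_n$ with $\tilde a_{n+1}/\tilde a_n\to\mu$ such that $Z_n/\tilde a_n$ converges almost surely to a finite limit, which is positive on survival. By the Kesten--Stigum theorem one can take $\tilde a_n=\mu^n$ if $\EE Z\log^+Z<\infty$. Lemma~\ref{lem:abel} shows that $a_n/\tilde a_n$ converges in $(0,\infty)$. We set
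\[
W=\lim_{n\to\infty}Z_n/a_n,\qquad\phi(\theta)=\EE e^{-\theta W},\qquad\phi(\infty)=q.
\]
The function $\phi$ is strictly decreasing and satisfies $\phi(\mu\theta)=f(\phi(\theta))$.

\subsection{Branching Random Walks}

We first describe the limits. Let $\mu<\infty$ and let $m$ be a L\'evy measure. Given $W$, take a Poisson process $\{(k_l,\nu_l)\}$ on $\{0,1,\dots\}\times\MM_0$ with intensity $W\mu^{-k-1}m(d\nu)$. Write $\nu_l=\sum_i\delta_{x_{li}}$ and put
\begin{equation}\label{eq:Nstar}
N_*(m)=\sum_l\sum_iZ^{(l,i)}_{k_l}\,\delta_{x_{li}},
\end{equation}
where the $(Z^{(l,i)}_k)_{k\ge0}$ are copies of $(Z_k)_{k\ge0}$, independent of each other and of everything else. Only finitely many $\nu_l$ charge a given $\X_\eps$, so $N_*(m)\in\MM$. With $h_k(t)=-\log f_k(e^{-t})$ we have
\begin{equation}\label{eq:Lambda}
\EE\big[e^{-N_*(m)(g)}\,\big|\,W\big]=e^{-W\Lambda_m(g)},\qquad
\Lambda_m(g)=\sum_{k\ge0}\mu^{-k-1}\ell_m(h_k\circ g)<\infty.
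\end{equation}

\begin{thm}\label{thm:line}
Let $\X=\R_0$ and let $(c_n)$ be any positive sequence. The following are equivalent.
\begin{itemize}
\item[(i)] Under $\PP^*$, $N_n$ converges weakly in $\MM$ to a limit that is not almost surely null.
\item[(ii)] $\mu<\infty$ and $a_n\PP(\Sc_{1/c_n}\LL\in\cdot)\to m$ for a non-zero L\'evy measure $m$.
\end{itemize}
In that case the limit is $N_*(m)$. Moreover $c_{n+1}/c_n\to\rho$ for some $\rho\in(1,\infty)$, and $m$ is semistable: $m(\Sc_\rho\,\cdot)=\mu^{-1}m$.
\end{thm}

By (F2), condition (ii) says that the sum of $\lfloor a_n\rfloor$ independent copies of $\LL$, scaled by $c_n$, has a non-null limit.

A scale-decorated Poisson point process (ScDPPP) of index $\alpha$ is a point process $\sum_l\Sc_{\lambda_l}\mathcal P_l$. Here $\{\lambda_l\}$ is Poisson on $\R_+$ with intensity $\alpha x^{-\alpha-1}dx$, and the $\mathcal P_l$ are i.i.d.\ copies of a decoration $\mathcal P$, independent of $\{\lambda_l\}$. These are the strictly stable point processes of \cite{DMZ}.

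\begin{cor}\label{cor:stable}
Let $\mu<\infty$, $\LL\in\RV(\R_0,\alpha,m)$ and $a_n\Fb(c_n)\to1$. Then, under $\PP^*$,
\[
N_n\Rightarrow\Sc_{(W/(\mu-1))^{1/\alpha}}\mathcal Q,
\]
where $\mathcal Q$ is an ScDPPP of index $\alpha$ independent of $W$. Its decoration is $\sum_iZ_J^{(i)}\delta_{\theta_i}$, built from the following independent ingredients: an integer $J$ with $\PP(J=k)=(\mu-1)\mu^{-k-1}$ for $k\ge0$; copies $(Z_k^{(i)})$ of $(Z_k)$; and a point process $\sum_i\delta_{\theta_i}$ with the law of $\Sc_{1/\|\nu\|}\nu$ under $m(\,\cdot\,;\|\nu\|>1)$.

Conversely, if the limit in Theorem~\ref{thm:line} is distributed as $\Sc_{W^{1/\alpha}}\mathcal Q$ for some ScDPPP $\mathcal Q$ of index $\alpha$ independent of $W$, then $\LL$ is regularly varying on $\R_0$.
\end{cor}

For the half-line, let $M_n=\max(\{0\}\cup\{S_v:|v|=n\})$. The relevant condition on the left tail is
\begin{equation}\tag{L}\label{eq:L}
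\lim_{x\to\infty}\EE\Big[\LL\big((-2x,-x]\big)\log^+\frac1{Z\Fb(x)}\Big]=0.
\end{equation}
Here and in similar expressions the integrand is $0$ when $Z=0$.

\begin{thm}\label{thm:half}
Let $\X=\R_+$ and $\LL\in\RV(\R_+,\alpha,m)$. The following are equivalent.
\begin{itemize}
\item[(i)] For some $(c_n)$, $M_n/c_n$ converges weakly under $\PP^*$ to a finite limit that is not almost surely zero.
\item[(ii)] For some $(c_n)$, $N_n$ converges weakly in $\MM$ under $\PP^*$ to a limit that is not almost surely null.
\item[(iii)] $\mu<\infty$ and \eqref{eq:L} holds.
\end{itemize}
In that case there is a sequence $(c_n)$ with
\begin{equation}\label{eq:scale}
\tau_{c_n}\big(\Fb(c_n)\big)=n+o(1).
\end{equation}
For any such sequence $N_n\Rightarrow N_*(m)$ under $\PP^*$, and
\begin{equation}\label{eq:max}
\lim_{n\to\infty}\PP^*(M_n\le xc_n)=\EE^*e^{-\kappa Wx^{-\alpha}},\qquad x>0,
\end{equation}
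where $\kappa=\sum_{k\ge0}\mu^{-k-1}\int\big(1-\PP(Z_k=0)^{\nu((1,\infty))}\big)\,m(d\nu)\in(0,\infty)$ and $0^0=1$.
\end{thm}

\begin{cor}\label{cor:durrett}
Let $\mu<\infty$, $\LL\in\RV(\R_+,\alpha,m)$ and $a_n\Fb(b_n)\to1$. Then \eqref{eq:max} holds with the classical scale $b_n$ in place of $c_n$ if and only if
\begin{equation}\tag{D}\label{eq:D}
\lim_{x\to\infty}\EE\Big[\LL\big((-\infty,-x]\big)\log^+\frac1{Z\Fb(x)}\Big]=0.
\end{equation}
If the $X_i$ are i.i.d.\ copies of $X$ independent of $Z$, then
\[
\eqref{eq:L}\iff\log x\,\PP(-2x<X\le-x)\to0,\qquad
\eqref{eq:D}\iff\log x\,\PP(X\le-x)\to0.
\]
\end{cor}

\subsection{Discussion}

Theorem~\ref{thm:line} contains the convergence theorem of \cite{BHR2}; see Subsection~\ref{sub:bhr}. The decoration in Corollary~\ref{cor:stable} was found there for i.i.d.\ displacements and for bounded $Z$. The heavy-tailed form of the predictions of Brunet and Derrida \cite{BD} is that the limit is a randomly scaled ScDPPP. In general one only gets semistability (Example~\ref{ex:petersburg}).

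By Corollary~\ref{cor:durrett}, Durrett's condition is necessary for his conclusion, but not for the existence of a limit law. The heuristic behind \eqref{eq:L} is as follows. A step far below $-c_n$ removes a particle and its descendants from the competition, which only changes the scale. A negative step much smaller than $c_n$ is invisible. Only negative steps of order $c_n$ can distort the limit, and \eqref{eq:L} says that a typical competing line of descent has none.

Regular variation is a hypothesis of Theorem~\ref{thm:half}. Example~\ref{ex:compensate} shows that on the half-line it cannot be deduced from convergence, even to a stable limit. We do not give a criterion on the half-line without it.

Cutting the tree $K$ generations from the top is taken from \cite{BHR1,BHR2}. Deriving an invariance property of the limit from the first generation is the superposability argument of \cite{BD,M1}. The exclusion of $\mu=\infty$ adapts an argument of Seneta \cite{S2}, and integrals such as \eqref{eq:tau} are a classical way to count iterates of a map. The main additional tool is a random thinning of the tree. It replaces first moment estimates, which are too crude when $Z_n=o(\mu^n)$ or the left tail is very heavy.

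On extinction $N_n=\emptyset$ eventually. So the law of $N_n$ under $\PP$ is $q\delta_\emptyset+(1-q)\PP^*(N_n\in\cdot)+o(1)$ in total variation, and it suffices to prove all statements under $\PP$. We do so from now on. The letter $A$ denotes a finite constant that may change from line to line.

\section{Thinned Galton--Watson Trees}\label{sec:thin}

In this section $\mu<\infty$. Let $\FF$ be the $\sigma$-field of the branching random walk, and $\FF_n$ that of its first $n$ generations. Attach independent standard exponential variables $\xi_v$ to the particles. Let $\T^x$ be the tree left after deleting every $v$ with $X_v^->x\xi_v$, together with its descendants. Let $Z_n^x$ be the size of its $n$th generation. The trees $\T^x$ increase with $x$. Each is a Galton--Watson tree, and
\[
1-\EE(1-t)^{Z_n^x}=\psi_x^n(t),
\]
where $\psi_x^n$ is the $n$th iterate. Since $\mu_x(t)\uparrow\mu$ as $x\uparrow\infty$ and $t\downarrow0$,
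\begin{equation}\label{eq:log}
\tau_x(t)-\tau_x(t')=(1+o(1))\log_\mu(t'/t)\qquad\text{as }x\to\infty\text{ and }t,t'\to0.
\end{equation}
The value $x=\infty$ is allowed here and below. Put $\omega_x(t)=\log(\mu/\mu_x(t))/\log\um$. It is at most $\omega^*=\log\mu/\log\um$, and it tends to $0$ as $x\to\infty$ and $t\to0$.

\begin{lemma}\label{lem:abel}
Let $x\ge x_*$, $0<t\le t_*$ and $u_k=\psi_x^k(t)$.
\begin{itemize}
\item[(a)] If $u_k\le t_*$, then $0\le\tau_x(t)-\tau_x(u_k)-k\le\omega_x(u_k)$.
\item[(b)] For all $k\ge0$, $u_k\le\mu^2\um^{\,k-\tau_x(t)}$.
\item[(c)] The ratio $a_n/\tilde a_n$ converges in $(0,\infty)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) As $\psi_x$ maps $(t_*,1]$ into itself, we have $u_0<\dots<u_k\le t_*$. The function $\mu_x$ is non-increasing and $u_{j+1}/u_j=\mu_x(u_j)$. Hence
\[
1\le\int_{u_j}^{u_{j+1}}\frac{du}{u\log\mu_x(u)}\le\frac{\log\mu_x(u_j)}{\log\mu_x(u_{j+1})}\le1+\frac{\log\mu_x(u_j)-\log\mu_x(u_{j+1})}{\log\um}.
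\]
Now sum over $j<k$.

(b) By \eqref{eq:tau}, $u\le t_*\um^{-\tau_x(u)}$ for $u\le t_*$. If $u_k\le t_*$, the claim follows from (a). Otherwise let $j<k$ be the last index with $u_j\le t_*$. Then $u_j>t_*/\mu$, so $\tau_x(u_j)\le\omega^*$, and (a) gives $\tau_x(t)\le k+2\omega^*$. The claimed bound is then at least $1$.

(c) Define $v_n\le t_*$ by $\psi_\infty^n(v_n)=t_*$. Then $\EE(1-v_n)^{Z_n}=1-t_*\in(q,1)$. By the Seneta--Heyde theorem, $\tilde a_nv_n$ therefore converges in $(0,\infty)$. By (a), $\tau_\infty(v_n)-n$ is non-decreasing and bounded. So $a_nv_n$ converges in $(0,\infty)$ by \eqref{eq:log}.
\end{proof}

\begin{lemma}\label{lem:SH}
Let $k_n\to\infty$, $x_n\to\infty$, $t_n\to0$ and $k_n-\tau_{x_n}(t_n)\to r\in[-\infty,\infty]$. Then
\[
t_nZ^{x_n}_{k_n}\to\mu^rW\quad\text{in probability},
\]
with the convention $\infty\cdot0=0$.
\end{lemma}

\begin{proof}
Suppose first that $r$ is finite, and put $u_{n,K}=\psi_{x_n}^{k_n-K}(t_n)$. By Lemma~\ref{lem:abel}(b), $\limsup_nu_{n,K}\le\mu^2\um^{\,r-K}$. So part (a) applies for large $K$ and gives
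\[
\lim_{K\to\infty}\limsup_{n\to\infty}|\tau_{x_n}(u_{n,K})-K+r|=0.
\]
Since $\tau_{x_n}(1/a_K)\to K$, \eqref{eq:log} yields $\lim_K\limsup_n|a_Ku_{n,K}-\mu^r|=0$. For fixed $K$, $\psi^K_{x_n}\to\psi_\infty^K$ uniformly on $[0,1]$. Also $\psi_\infty^K(\theta/a_K)\to1-\phi(\theta)$ locally uniformly as $K\to\infty$. Therefore
\begin{equation}\label{eq:iter}
\psi_{x_n}^{k_n}(t_n)=\psi_{x_n}^K(u_{n,K})\to1-\phi(\mu^r).
\end{equation}

Let $\mathcal G_K$ be generated by $\FF_K$ and the $\xi_v$ with $|v|\le K$, and let $\theta>0$. Apply \eqref{eq:iter} with $k_n-K$ and $1-e^{-\theta t_n}$ in place of $k_n$ and $t_n$. Since $Z_K^{x_n}=Z_K$ eventually, almost surely
\[
\EE\big[e^{-\theta t_nZ_{k_n}^{x_n}}\,\big|\,\mathcal G_K\big]
=\big(1-\psi_{x_n}^{k_n-K}(1-e^{-\theta t_n})\big)^{Z_K^{x_n}}
\to\phi(\theta\mu^{r-K})^{Z_K}=\EE\big[e^{-\theta\mu^rW}\,\big|\,\mathcal G_K\big].
\]
Taking $\theta=1$ and all $K$ shows that $\exp(-t_nZ^{x_n}_{k_n})\to\exp(-\mu^rW)$ weakly in $L^2$. Taking $\theta=2$ and $K=0$ shows that the norms converge. So the convergence is strong.

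If $r=\pm\infty$, compare $t_n$ with the solution $t_n'$ of $\tau_{x_n}(t'_n)=k_n-r'$, and let $r'\to\pm\infty$.
\end{proof}

The next lemma links $\tau$ to condition \eqref{eq:L}. For $x\le y\le\infty$ put
\[
\Delta(x,y,t)=\EE\Big[\sum_{i=1}^Z\big(e^{-X_i^-/y}-e^{-X_i^-/x}\big)\log^+\frac1{tZ}\Big].
\]

\begin{lemma}\label{lem:compare}
As $x\to\infty$, uniformly in $y\in[x,\infty]$ and $t\in(0,t_*]$,
\[
A^{-1}\Delta(x,y,t)-o(1)\le\tau_x(t)-\tau_y(t)\le A\Delta(x,y,t)+o(1).
\]
\end{lemma}

\begin{proof}
The derivative of $-1/\log z$ lies between two positive constants on $[\um,\mu]$. So $\tau_x(t)-\tau_y(t)$ is within constant factors of
\[
I=\int_t^{t_*}\frac{\psi_y(u)-\psi_x(u)}{u^2}\,du=\EE\int_t^{t_*}\frac{(1-u)^{Z_1^x}-(1-u)^{Z_1^y}}{u^2}\,du.
\]
Let $T=Z_1^y-Z_1^x$, so that $\Delta(x,y,t)=\EE[T\log^+(1/(tZ))]$. The last numerator lies between $Tu(1-u)^Z$ and $\min(Tu,1)$. Also $(1-u)^Z\ge1-t_*$ for $u\le t_*/Z$. Thus
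\[
(1-t_*)\,\EE\Big[T\log^+\frac{t_*}{tZ}\Big]\le I\le\EE\Big[T\log^+\frac1{tT}+T\Big].
\]
Since $T\le Z$ and $T\log(Z/T)\le Z$, both expectations differ from $\Delta(x,y,t)$ by at most $A\,\EE[Z;Z_1^x<Z]$. This tends to $0$ by dominated convergence.
\end{proof}

\section{Computation of the Weak Limits of $N_n$}\label{sec:limit}

We treat the two state spaces together. In the following sums, $u$ runs over the ancestral line of $v$, including $v$ and excluding the root.
\begin{itemize}
\item If $\X=\R_+$, let $D_v=\sum_uX_u^-$ and $U_v=\sum_uX_u^+$.
\item If $\X=\R_0$, let $D_v=0$ and $U_v=\sum_u|X_u|$. In this case we do not thin: $\T^x$, $Z_n^x$, $\psi_x$ and $\tau_x$ stand for their values at $x=\infty$.
\end{itemize}
In both cases $|S_v+D_v|\le U_v$ and $\PP(v\in\T^x\mid\FF)=e^{-D_v/x}$. From $u$ to a child of $u$, the quantity $U$ grows by at most $\|\LL_u\|$.

\begin{ass}\label{ass:H}
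We have $\mu<\infty$, and the positive sequences $(c_n)$ and $(s_n)$ satisfy
\[
\frac{c_{n+1}}{c_n}\to\rho\in(1,\infty),\qquad\frac{s_n}{s_{n+1}}\to\mu,\qquad\Fb(c_n)=O(s_n),\qquad\limsup_{n\to\infty}\big(n-\tau_{c_n}(s_n)\big)<\infty.
\]
\end{ass}

These assumptions are in force throughout this section. Shifting the index and using monotonicity and \eqref{eq:log}, we get for every $C>0$
\begin{equation}\label{eq:shift}
\Fb(Cc_n)=O(s_n),\qquad\limsup_{n\to\infty}\big(n-\tau_{Cc_n}(s_n)\big)<\infty.
\end{equation}

\begin{propn}\label{prop:key}
Every subsequence has a further subsequence along which
\begin{equation}\label{eq:pi}
\mu^{\,n-\tau_{c_n/\lambda}(s_n)}\to\hat\pi(\lambda):=\int e^{-\lambda y}\pi(dy)<\infty\quad\text{for all }\lambda>0,
\end{equation}
for some Radon measure $\pi$ on $[0,\infty)$. Suppose that along a subsequence we have \eqref{eq:pi} and also
\begin{equation}\label{eq:m}
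s_n^{-1}\PP(\Sc_{1/c_n}\LL\in\cdot)\to m
\end{equation}
for a L\'evy measure $m$. Then, along this subsequence,
\[
\EE e^{-N_n(g)}\to\phi\Big(\int\Lambda_m\big(g(\cdot-y)\big)\,\pi(dy)\Big),\qquad g\in\CC.
\]
\end{propn}

If $\X=\R_0$, then $\pi$ is a multiple of $\delta_0$, and only $y=0$ occurs below. The proof has three steps.

\subsection{Cutting the Tree}

\begin{lemma}\label{lem:cut}
We have
\begin{equation}\label{eq:far}
\lim_{C\to\infty}\limsup_{n\to\infty}\PP\big(\exists v:\ |v|=n,\ S_v>0,\ D_v>Cc_n\big)=0,
\end{equation}
and, for all $C,\delta>0$,
\begin{equation}\label{eq:early}
\lim_{K\to\infty}\limsup_{n\to\infty}\PP\big(\exists u:\ |u|=n-K,\ D_u\le Cc_n,\ U_u>\delta c_n\big)=0.
\end{equation}
\end{lemma}

\begin{proof}
We first find $A$ and $\theta\in(0,1)$ such that, for all large $n$ and $0\le j\le n$,
\begin{equation}\label{eq:geom}
\PP\big(\exists v:\ |v|=n-j,\ D_v\le c_n,\ U_v>A\theta^jc_n\big)\le A\theta^j.
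\end{equation}
Fix $\rho_1\in(1,\rho)$, and $\gamma\in(0,1)$ with $(2\mu)^\gamma<\um$. For $0\le k<n$ we have $c_{n-k}\le A\rho_1^{-k}c_n$ and $\Fb(c_{n-k})\le A(2\mu)^ks_n$.

For $0\le i<n$, let $B_i$ be the event that $\|\LL_u\|>c_{n-\lfloor\gamma i\rfloor}$ for some $u\in\T^{c_n}$ with $|u|=n-i-1$. By concavity, Lemma~\ref{lem:abel}(b) and Assumptions~\ref{ass:H},
\[
\PP(B_i)=\psi_{c_n}^{n-i-1}\big(\Fb(c_{n-\lfloor\gamma i\rfloor})\big)\le A(2\mu)^{\gamma i}\psi_{c_n}^{n-i-1}(s_n)\le A(2\mu)^{\gamma i}\um^{-i}.
\]
Put $\theta=\max\{(2\mu)^\gamma/\um,\ \rho_1^{-\gamma}\}$. The event $\bigcup_{i\ge j}B_i$ has probability at most $A\theta^j$. Outside it, every $v\in\T^{c_n}$ with $|v|=n-j$ satisfies
\[
U_v\le\sum_{i=j}^{n-1}c_{n-\lfloor\gamma i\rfloor}\le A\theta^jc_n.
\]
The event in \eqref{eq:geom} belongs to $\FF$. On it, the first offending $v$ lies in $\T^{c_n}$ with conditional probability at least $e^{-1}$. So its probability is at most $e\,\PP(\bigcup_{i\ge j}B_i)$, which proves \eqref{eq:geom}.

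For \eqref{eq:early}, choose an integer $r\ge0$ with $\rho^r>C$ and apply \eqref{eq:geom} with $(n+r,K+r)$ in place of $(n,j)$.

For \eqref{eq:far}, let $C>\rho^r$ and let $n$ be large. An offending $v$ has $c_{n+j-1}<D_v\le c_{n+j}$ for some $j>r$. Since $S_v>0$, we get $U_v>D_v>c_{n+j}/(2\rho)\ge A\theta^jc_{n+j}$, provided $r$ is large. Apply \eqref{eq:geom} with $n+j$ in place of $n$ and sum over $j>r$. The total is at most $A\theta^r/(1-\theta)$.
\end{proof}

\subsection{The Profile of the Population}

\begin{lemma}\label{lem:profile}
The first assertion of Proposition~\ref{prop:key} holds. Along any subsequence satisfying \eqref{eq:pi}, and for each $K\ge0$,
\[
\pi_{n,K}:=s_n\sum_{|u|=n-K}\delta_{D_u/c_n}\to\mu^{-K}W\pi\quad\text{vaguely on $[0,\infty)$, in probability.}
\]
\end{lemma}

\begin{proof}
The left side of \eqref{eq:pi} is non-increasing in $\lambda$, and for fixed $\lambda$ it is bounded by \eqref{eq:shift}. By Helly's theorem we may pass to a subsequence along which it converges for all $\lambda>0$, to $p(\lambda)<\infty$ say. Lemma~\ref{lem:SH} gives
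\[
Y_n(\lambda):=s_nZ_{n-K}^{c_n/\lambda}\to\mu^{-K}p(\lambda)W\quad\text{in probability}.
\]

Let $\pi_n^\lambda$ be the part of $\pi_{n,K}$ that comes from $u\in\T^{c_n/\lambda}$. By the lack of memory of the exponential law, for $\beta>0$,
\[
\int e^{-\beta y}\pi_n^\lambda(dy)=\EE\big[Y_n(\lambda+\beta)\,\big|\,\FF,\T^{c_n/\lambda}\big].
\]
We have $Y_n(\lambda+\beta)\le Y_n(\lambda)$. Both $Y_n(\lambda)$ and $W$ are measurable for the conditioning, and their sum is tight. Bounded convergence on the events $\{Y_n(\lambda)+W\le C\}$ therefore shows that the conditional expectation tends to $\mu^{-K}p(\lambda+\beta)W$ in probability.

Apply the continuity theorem for Laplace transforms \cite[XIII.1]{F} along further subsequences on which this convergence is almost sure for rational $\beta$. Since $\PP(W>0)>0$ and $p$ is monotone, $p(\lambda+\cdot)$ is the Laplace transform on $(0,\infty)$ of a measure $\pi^\lambda$. Moreover $\pi_n^\lambda\to\mu^{-K}W\pi^\lambda$ vaguely in probability. By uniqueness of Laplace transforms, $\pi(dy)=e^{\lambda y}\pi^\lambda(dy)$ does not depend on $\lambda$, and $\hat\pi=p$.

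It remains to remove the thinning. Let $\chi\ge0$ be continuous with support in $[0,C]$. Then $\EE[\pi_{n,K}(\chi)-\pi_n^\lambda(\chi)\mid\FF]\le\lambda C\pi_{n,K}(\chi)$. By Markov's inequality,
\[
(1-\sqrt{\lambda C})\,\pi_{n,K}(\chi)\le\pi_n^\lambda(\chi)\le\pi_{n,K}(\chi)
\]
with probability at least $1-\sqrt{\lambda C}$. Let $n\to\infty$ and then $\lambda\to0$.
\end{proof}

\subsection{The Last $K$ Generations}

For a Borel function $g\ge0$ on $\R$ put
\[
w_{n,K}(g)=s_n^{-1}\EE\Big[1-\exp\Big\{-\sum_{|v|=K}g(S_v/c_n)\Big\}\Big].
\]
This functional is monotone and subadditive. Hence
\begin{equation}\label{eq:sub}
|g'-g|\le\delta\chi\quad\Longrightarrow\quad|w_{n,K}(g')-w_{n,K}(g)|\le w_{n,K}(\delta\chi).
\end{equation}
Let $\Lambda_{m,K}$ be the sum of the terms with $k<K$ in \eqref{eq:Lambda}. For $\chi\in\CC$, dominated convergence gives $\Lambda_m(\delta\chi)\to0$ as $\delta\to0$.

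\begin{lemma}\label{lem:last}
Suppose that \eqref{eq:m} holds along a subsequence. Let $g,\chi\in\CC$, and let $g_n\ge0$ be Borel with $|g_n-g|\le\delta_n\chi$ and $\delta_n\to0$. Then $w_{n,K}(g_n)\to\mu^K\Lambda_{m,K}(g)$ along this subsequence, for every $K\ge1$.
\end{lemma}

\begin{proof}
By \eqref{eq:sub}, for each $K$ it suffices to treat $g_n=g$, for all $g\in\CC$. The case $K=1$ is \eqref{eq:m}. Assume the lemma for $K$. Let $g$ vanish off $\X_{2\eps}$, and take $\chi\in\CC$ with $\chi\ge1$ on $\X_\eps$. Define $\tilde g_n$ by
\[
e^{-\tilde g_n(y)}=\EE\exp\Big\{-\sum_{i=1}^Zg(y+X_i/c_n)\Big\},\qquad y\in\R.
\]
Then $w_{n,K+1}(g)=w_{n,K}(\tilde g_n)$. Write $\tilde g_n=g_n'+g_n''$ with $g_n'=\tilde g_n\mathbf 1_{\X_\eps}$.

Since $g$ is bounded and Lipschitz, $\tilde g_n\to h_1\circ g$ uniformly. So $|g'_n-h_1\circ g|\le o(1)\chi$, and $h_1\circ g\in\CC$.

For $y\notin\X_\eps$ we have $1-e^{-\tilde g_n(y)}\le\Fb(\eps c_n)$. So $g_n''\le As_n$ for large $n$, by \eqref{eq:shift}. If $y_n\to0$, the case $K=1$ applied to $g(y_n+\cdot)$ gives $g_n''(y_n)/s_n\to\ell_m(g)$.

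Let $Y_n'$ and $Y_n''$ be the sums of $g_n'(S_v/c_n)$ and of $g_n''(S_v/c_n)$ over $|v|=K$. Almost surely $Y_n'=0$ eventually and $Y_n''/s_n\to Z_K\ell_m(g)$. Also $Y_n''/s_n\le AZ_K$. By the induction hypothesis and dominated convergence,
\[
w_{n,K+1}(g)=w_{n,K}(g_n')+s_n^{-1}\EE\big[e^{-Y_n'}(1-e^{-Y_n''})\big]\to\mu^K\Lambda_{m,K}(h_1\circ g)+\mu^K\ell_m(g).
\]
As $h_k\circ h_1=h_{k+1}$, the limit equals $\mu^{K+1}\Lambda_{m,K+1}(g)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}

Let $g\in\CC$ vanish off $\X_{2\eps}$ and have Lipschitz constant $L$. Take $\chi\in\CC$ with $\chi\ge1$ on $\X_\eps$. Fix $K\ge1$, $\delta\in(0,\eps)$, and $C>0$ with $\pi(\{C\})=0$.

Let $\mathcal A=\{u:|u|=n-K,\ D_u\le Cc_n\}$, and let $N_n'$ be the part of $N_n$ that descends from $\mathcal A$. Outside the event in \eqref{eq:far} we have $N_n'(g)=N_n(g)$. By the branching property,
\[
\EE\big[e^{-N_n'(g)}\,\big|\,\FF_{n-K}\big]=\prod_{u\in\mathcal A}\Big(1-s_nw_{n,K}\big(g(\cdot+S_u/c_n)\big)\Big).
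\]
Outside the event in \eqref{eq:early}, $|g(\cdot+S_u/c_n)-g(\cdot-D_u/c_n)|\le L\delta\chi$ for all $u\in\mathcal A$. By \eqref{eq:sub}, the product then differs from
\begin{equation}\label{eq:prod}
\prod_{u\in\mathcal A}\Big(1-s_nw_{n,K}\big(g(\cdot-D_u/c_n)\big)\Big)
\end{equation}
by at most $\pi_{n,K}([0,C])\,w_{n,K}(L\delta\chi)$. By Lemmas~\ref{lem:profile} and~\ref{lem:last}, this bound converges in probability to a limit that is at most $W\pi([0,C])\Lambda_m(L\delta\chi)$.

Lemma~\ref{lem:last}, applied to $g(\cdot-y_n)$ with $y_n\to y$, shows that $w_{n,K}(g(\cdot-y))$ converges uniformly in $y\in[0,C]$ to the continuous function $\mu^K\Lambda_{m,K}(g(\cdot-y))$. The factors in \eqref{eq:prod} are therefore $1-O(s_n)$. By Lemma~\ref{lem:profile}, the product converges in probability to
\[
\exp\Big\{-W\int_{[0,C]}\Lambda_{m,K}\big(g(\cdot-y)\big)\,\pi(dy)\Big\}.
\]
All products lie in $[0,1]$, so we may take expectations. Let $n\to\infty$, $K\to\infty$, $\delta\to0$ and $C\to\infty$, in this order. The errors vanish by Lemma~\ref{lem:cut}, and monotone convergence gives the stated limit. \qed

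\section{Proofs of the Main Theorems}\label{sec:proofs}

\subsection{Constraints on the Scale}

Here $\mu=\infty$ is allowed.

\begin{lemma}\label{lem:scale}
Suppose that $c_n\to\infty$ and that $\|N_n\|$ converges weakly to a finite variable that is not almost surely zero. Let $G$ be its distribution function.
\begin{itemize}
\item[(a)] We have $c_{n+1}/c_n\to\rho\in(0,\infty)$, and $G(x)=f(G(\rho x))$ for $x>0$.
\item[(b)] If $\rho\ne1$, then $\rho>1$ and $q<G<1$ on $(0,\infty)$.
\item[(c)] If $N_n$ converges weakly in $\MM$, then $\rho>1$ and $\mu<\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $R_n=c_n\|N_n\|$, and let $R_n^{(i)}$ be the same quantity for the walk seen from the $i$th child of the root. Then $|R_{n+1}-\max_{i\le Z}R_n^{(i)}|\le\max_{i\le Z}|X_i|$. Hence $R_{n+1}/c_n$ converges weakly to the law $f\circ G$, while $R_{n+1}/c_{n+1}$ converges to $G$. Apply (F3).

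(b) The set $\{x>0:G(x)=1\}$ is invariant under multiplication by $\rho^{\pm1}$ and is not all of $(0,\infty)$. As $G$ is monotone, the set is empty. For large $x$ we thus have $G(\rho x)\in(q,1)$ and $G(x)=f(G(\rho x))<G(\rho x)$. So $\rho>1$. For any $x>0$ and large $k$, $G(x)=f_k(G(\rho^kx))>q$.

(c) Let $N$ be the limit. Decompose $N_{n+k}$ at generation $k$. The shifts $S_u/c_{n+k}$ tend to $0$, so
\[
N\overset d=\sum_{|u|=k}\Sc_{\rho^{-k}}N^{(u)},
\]
where the $N^{(u)}$ are i.i.d.\ copies of $N$ independent of $Z_k$. Choose $x>0$ with $G(x)<1$ and put $p_k=1-G(\rho^kx)$. For every $k$, the finite variable $N(\X_x)$ stochastically dominates a binomial variable with parameters $Z_k$ and $p_k$. Hence $(Z_kp_k)$ is tight. This excludes $\rho=1$.

So $\rho>1$, $0<p_k\to0$ and $p_k/p_{k+1}=\psi_\infty(p_{k+1})/p_{k+1}\to\mu$. If $\mu=\infty$, decomposing at the first generation gives
\[
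Z_{k+1}p_{k+1}=\frac{p_{k+1}}{p_k}\sum_{i=1}^{Z_1}Z_k^{(i)}p_k\to0\quad\text{in probability}.
\]
Then $G(x)=\EE(1-p_k)^{Z_k}\to1$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:line}}

\emph{(ii) implies (i).} Let $\mathcal Q_n$ be the sum of $\lfloor a_n\rfloor$ independent copies of $\Sc_{1/c_n}\LL$. By (F2), $\mathcal Q_n$ converges to a limit with L\'evy measure $m$, and $\Sc_{c_{n+1}/c_n}\mathcal Q_{n+1}$ converges to one with L\'evy measure $\mu m$. Applying (F3) to the norms gives $c_{n+1}/c_n\to\rho\in(0,\infty)$. Comparing the two limits gives $m(\Sc_\rho\,\cdot)=\mu^{-1}m$. Evaluating this on a set $\{\|\nu\|>x\}$ of positive measure shows that $\rho>1$.

Assumptions~\ref{ass:H} now hold with $s_n=1/a_n$, and \eqref{eq:pi} holds with $\pi=\delta_0$. Proposition~\ref{prop:key}, \eqref{eq:Lambda} and (F1) give $N_n\Rightarrow N_*(m)$. The limit is not null, since $\Lambda_m\ge\ell_m/\mu$.

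\smallskip
\emph{(i) implies (ii).} We first show that $c_n\to\infty$. Otherwise, along a subsequence, the counts $\#\{v:|v|=n,\ |S_v|>\delta\}$ are tight for each $\delta>0$. If all displacements equal one constant, this constant is non-zero and the count is eventually $Z_n$, which is not tight. If not, there are $\delta,p>0$ and two intervals at distance more than $2\delta$, each charged by $\LL$ with probability at least $p$. Wherever a parent is, it then has a child outside $[-\delta,\delta]$ with probability at least $p$. So the count dominates a binomial variable with parameters $Z_{n-1}$ and $p$, and again it is not tight.

Lemma~\ref{lem:scale} now gives $\mu<\infty$ and $c_{n+1}/c_n\to\rho>1$.

Next consider $\tilde N_n=\sum_{|v|=n}\delta_{X_v/c_n}$. For large $n$,
\[
\|\tilde N_n\|\le\|N_n\|+\|N_{n-1}\|,\qquad
\tilde N_n(\X_{2\eps})\le N_n(\X_\eps)+\sum_{|u|=n-1,\ |S_u|>\eps c_n}\LL_u(\R).
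\]
The last sum has at most $N_{n-1}(\X_\eps)$ terms, and given $\FF_{n-1}$ they are i.i.d.\ copies of $Z$. So $(\tilde N_n)$ is tight by (F1).

Now $\tilde N_n$ is a sum of $Z_{n-1}$ i.i.d.\ copies of $\Sc_{1/c_n}\LL$ that are independent of $Z_{n-1}$. For small $\eta>0$ we have $\liminf_n\PP(Z_{n-1}\ge\eta a_n)>0$. Hence the sums of $\lceil\eta a_n\rceil$ copies are tight too. By (F2), every subsequence has a further subsequence along which $a_n\PP(\Sc_{1/c_n}\LL\in\cdot)$ converges to a L\'evy measure $m$. In particular $a_n\Fb(c_n)$ is bounded, so Assumptions~\ref{ass:H} hold with $s_n=1/a_n$.

By Proposition~\ref{prop:key}, the limit of $N_n$ has Laplace functional $\phi\circ\Lambda_m$. As $\phi$ is injective, $\Lambda_m$ is non-zero and does not depend on the subsequence. Finally, \eqref{eq:Lambda} can be inverted:
\begin{equation}\label{eq:invert}
\ell_m(g)=\mu\Lambda_m(g)-\Lambda_m(h_1\circ g).
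\end{equation}
So $m$ is non-zero and does not depend on the subsequence. This is (ii). \qed

\subsection{Proof of Theorem~\ref{thm:half}}

Clearly (ii) implies (i). We record one computation for the other two implications. For $x>0$ let $g_j(z)=j\min\{1,j(z-x)^+\}$. By monotone convergence and the homogeneity of $m$,
\begin{equation}\label{eq:kappa}
\Lambda_m\big(g_j(\cdot-y)\big)\uparrow\kappa(x+y)^{-\alpha}\quad\text{as }j\to\infty,\qquad y\ge0.
\end{equation}

\smallskip
\emph{(iii) implies (ii).} We claim that
\begin{equation}\label{eq:Gamma}
\Gamma(x):=\EE\Big[\sum_{i=1}^Z\min\Big\{\frac{X_i^-}x,\frac x{X_i^-}\Big\}\log^+\frac1{Z\Fb(x)}\Big]\to0.
\end{equation}
Let $d(x)$ be the expectation in \eqref{eq:L} and let $e(x)=\EE\LL((-2x,-x])$. Both are bounded on $[1,\infty)$ and tend to $0$. Split the sum according to $X_i^-\in[2^jx,2^{j+1}x)$, $j\in\mathbb Z$. The blocks with $2^jx<1$ only contain terms with $X_i^-<2$. Since $\sup_{z\ge1}\Fb(z)/\Fb(2z)<\infty$, we get for $x\ge1$
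\[
\Gamma(x)\le\frac{2\mu}x\log\frac1{\Fb(x)}+\sum_{j:\,2^jx\ge1}2^{1-|j|}\big(d(2^jx)+A|j|\,e(2^jx)\big).
\]
Now \eqref{eq:Gamma} follows by dominated convergence.

For $\lambda>1$ we have $e^{-u/\lambda}-e^{-u}\le\lambda\min(u,1/u)$. So $\Delta(x,\lambda x,\Fb(x))\le\lambda\Gamma(x)$, and Lemma~\ref{lem:compare} gives $\tau_x(\Fb(x))-\tau_{\lambda x}(\Fb(x))\to0$. Together with \eqref{eq:log}, this shows that
\begin{equation}\label{eq:H}
H(x):=\mu^{\tau_x(\Fb(x))}\quad\text{is regularly varying with index }\alpha.
\end{equation}
By asymptotic inversion there are $c_n$ with $H(c_n)\sim\mu^n$, which is \eqref{eq:scale}. Any such sequence satisfies $c_{n+1}/c_n\to\mu^{1/\alpha}$.

With $s_n=\Fb(c_n)$, Assumptions~\ref{ass:H} and \eqref{eq:m} hold, and \eqref{eq:pi} holds with $\pi=\delta_0$. Proposition~\ref{prop:key} gives $N_n\Rightarrow N_*(m)$. Then \eqref{eq:max} follows from the continuity of $\|\cdot\|$ and \eqref{eq:kappa}.

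\smallskip
\emph{(i) implies (iii).} Let $G$ be the limiting distribution function of $M_n/c_n=\|N_n\|$.

\emph{Step 1: growth of $c_n$.} Let $1<b<\mu$. Keep only the children whose displacement is at least $-z$ and whose family has size at most $z$. For large $z$ this leaves a bounded offspring law with mean $b'>b$. With probability bounded away from $0$, generation $n-1$ of the resulting tree has size of order $(b')^n$. All its particles lie in $[-nz,\infty)$. Since $(b')^n\Fb(2b^{n/\alpha})\to\infty$, we get $\liminf_n\PP(M_n>b^{n/\alpha})>0$. Thus $b^{n/\alpha}=O(c_n)$.

If $\mu<b<\infty$, then $\PP(M_n>b^{n/\alpha})\le n\mu^n\Fb(b^{n/\alpha}/n)\to0$, so $c_n=O(b^{n/\alpha})$. Hence $n^{-1}\log c_n\to\alpha^{-1}\log\mu\in(0,\infty]$. Lemma~\ref{lem:scale}(a) and (b) now give
\[
\mu<\infty,\qquad c_{n+1}/c_n\to\rho=\mu^{1/\alpha},\qquad q<G<1\text{ on }(0,\infty).
\]

\emph{Step 2: Assumptions~\ref{ass:H} hold with $s_n=\Fb(c_n)$.} Only the last one remains to be checked. Let $x\ge1$ be a continuity point of $G$. By Potter's bounds there is $\eta>0$ such that $\Fb(c_n(x+y))\ge\eta s_ne^{-y}$ for all $y\ge0$ and large $n$. Using $S_u\ge-D_u$ and then Jensen's inequality,
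\begin{align*}
\PP(M_n\le xc_n)&\le\EE\exp\Big\{-\sum_{|u|=n-1}\Fb(xc_n+D_u)\Big\}\\
&\le\EE\exp\big\{-\eta s_n\EE[Z_{n-1}^{c_n}\mid\FF]\big\}\le\EE\exp\{-\eta s_nZ_{n-1}^{c_n}\}.
\end{align*}
If $n-\tau_{c_n}(s_n)\to\infty$ along a subsequence, Lemma~\ref{lem:SH} gives $G(x)\le q$. This contradicts Step 1.

\emph{Step 3: the profile is concentrated at $0$.} Take any subsequence satisfying \eqref{eq:pi}. With $g_j$ as above,
\[
\PP(M_n\le xc_n)\le\EE e^{-N_n(g_j)}\le\PP\big(M_n\le(x+1/j)c_n\big)+e^{-j}.
\]
Proposition~\ref{prop:key} and \eqref{eq:kappa} therefore give, at continuity points $x>0$ of $G$,
\[
G(x)=\phi(I(x)),\qquad I(x)=\kappa\int(x+y)^{-\alpha}\pi(dy).
\]
As $q<G<1$, we have $0<I(x)<\infty$ at these points. Choose $x$ such that $G$ is continuous at $x$ and $\rho x$. Then $\phi(I(x))=f(G(\rho x))=\phi(\mu I(\rho x))$. Since $\mu=\rho^\alpha$, this says that
\[
\int(x+y)^{-\alpha}\pi(dy)=\int(x+y/\rho)^{-\alpha}\pi(dy).
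\]
The second integrand is strictly larger for $y>0$. Hence $\pi$ is a positive multiple of $\delta_0$, and $\hat\pi(1)=\hat\pi(1/2)>0$.

\emph{Step 4: conclusion.} By Step 3 and \eqref{eq:pi}, $\tau_{c_n}(s_n)-\tau_{2c_n}(s_n)\to0$ along a further subsequence of any subsequence, hence along the whole sequence. Lemma~\ref{lem:compare} gives $\Delta(c_n,2c_n,s_n)\to0$.

Let $c_n\le x\le c_{n+1}$ with $n$ large. If $X_i\in(-2x,-x]$, then $u=X_i^-/c_n$ lies in $[1,4\rho]$, where $e^{-u/2}-e^{-u}$ is bounded away from $0$. Also $\Fb(x)\ge s_n/(2\mu)$. So the expectation in \eqref{eq:L} is at most
\[
A\Delta(c_n,2c_n,s_n)+\log(2\mu)\,\EE\LL\big((-2x,-x]\big),
\]
which tends to $0$. \qed

\section{Consequences of Theorems~\ref{thm:line} and~\ref{thm:half}}\label{sec:cons}

\subsection{Proof of Corollary~\ref{cor:stable}}

Condition (ii) of Theorem~\ref{thm:line} holds, so $N_n\Rightarrow N_*(m)$. By homogeneity, the image of $m$ under $\nu\mapsto(\|\nu\|,\Sc_{1/\|\nu\|}\nu)$ is the product of $\alpha x^{-\alpha-1}dx$ and the law of $\sum_i\delta_{\theta_i}$. Also $W\mu^{-k-1}=\frac W{\mu-1}\PP(J=k)$. Multiplying the intensity $\alpha x^{-\alpha-1}dx$ by $b$ amounts to multiplying the Poisson points by $b^{1/\alpha}$. This turns \eqref{eq:Nstar} into the stated representation. The same argument applies to the limit in Theorem~\ref{thm:half}.

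For the converse, $\Lambda(g)=-\log\EE e^{-\mathcal Q(g)}$ satisfies $\Lambda(g(b\,\cdot))=b^\alpha\Lambda(g)$. Hence $\EE^*e^{-W\Lambda(g)}=\EE^*e^{-W\Lambda_m(g)}$, and so $\Lambda_m=\Lambda$. By \eqref{eq:invert}, $m(\Sc_b\,\cdot)=b^{-\alpha}m$ for all $b>0$. If $y_n\to y>0$, (F2) then gives
\[
a_n\PP(\Sc_{1/(y_nc_n)}\LL\in\cdot)\to y^{-\alpha}m,\qquad a_n\Fb(y_nc_n)\to y^{-\alpha}m(\|\nu\|>1)>0.
\]
Every large $x$ has the form $yc_n$ with $y\in[1,2\rho]$. So $\LL$ is regularly varying. \qed

\subsection{Displacements Independent of the Family Size}\label{sub:bhr}

Suppose, as in \cite{BHR2}, that $\mathbf X=(X_1,X_2,\dots)$ is independent of $Z$ and has identical marginals. Suppose also that $n\PP(\mathbf X/b_n\in\cdot)\to\lambda\ne0$ in the Hult--Lindskog sense on $\R^{\mathbb N}\setminus\{0\}$. Assume only that $1<\mu<\infty$.

Let $g\in\CC$ vanish off $\X_\eps$. The function $\mathbf x\mapsto1-\exp\{-\sum_{i\le k}g(x_i)\}$ is bounded and continuous, and it vanishes near $0$. Its integral against $n\PP(\mathbf X/b_n\in\cdot)$ is at most $kn\PP(|X_1|>\eps b_n)\le Ak$. By dominated convergence,
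\[
n\PP(\Sc_{1/b_n}\LL\in\cdot)\to\sum_{k\ge1}\PP(Z=k)\,\lambda\Big(\mathbf x:\sum_{i\le k}\delta_{x_i}\in\cdot\Big).
\]
The limit is non-zero on $\MM_0$ because the marginals are identical. So Theorem~\ref{thm:line} applies with $c_n=b_{\lfloor a_n\rfloor}$. Under the Kesten--Stigum condition $a_n/\mu^n$ converges in $(0,\infty)$, and we recover the convergence in \cite[Theorem 2.6]{BHR2}.

\begin{example}\label{ex:petersburg}
Let $Z=2$, and let the displacements be i.i.d.\ with $\PP(X=2^j)=2^{-j}$ for $j\ge1$. Condition (ii) of Theorem~\ref{thm:line} holds with $c_n=2^n$. The measure $m$ gives mass proportional to $2^{-j}$ to the point measure $\delta_{2^j}$, for each $j\in\mathbb Z$. All atoms of the limit are powers of $2$. So the limit is not a randomly scaled ScDPPP of any index, because the norm of such a process has no atoms in $(0,\infty)$.
\end{example}

\subsection{Proof of Corollary~\ref{cor:durrett}}

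Both \eqref{eq:D} and the convergence of $M_n/b_n$ imply \eqref{eq:L}, the latter by Theorem~\ref{thm:half}. So assume \eqref{eq:L} and take $c_n$ as in \eqref{eq:scale}. By (F3) and \eqref{eq:H}, the limit \eqref{eq:max} holds with $b_n$ if and only if $b_n\sim c_n$, that is, $H(b_n)\sim\mu^n$.

The function $H_\infty(x)=\mu^{\tau_\infty(\Fb(x))}$ is also regularly varying with index $\alpha$, and $H_\infty(b_n)\sim\mu^n$. As $H/H_\infty$ is slowly varying and $b_{n+1}/b_n$ converges, the condition is equivalent to $H/H_\infty\to1$. By Lemma~\ref{lem:compare} this means that $\Delta(x,\infty,\Fb(x))\to0$. That is equivalent to \eqref{eq:D}, by \eqref{eq:Gamma} and the inequalities
\[
(1-e^{-1})\mathbf 1_{\{u\ge1\}}\le1-e^{-u}\le\mathbf 1_{\{u\ge1\}}+\min(u,1/u).
\]

In the i.i.d.\ case, for any Borel set $B$,
\[
\EE\Big[\LL(B)\log^+\frac1{Z\Fb(x)}\Big]=\PP(X\in B)\,\EE\Big[Z\log^+\frac1{Z\Fb(x)}\Big].
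\]
The last expectation is asymptotic to $\mu\alpha\log x$, by dominated convergence. \qed

\subsection{I.I.D.\ Displacements with a Very Heavy Left Tail}

Let $\X=\R_+$ and $\mu<\infty$, and let the displacements be i.i.d.\ and independent of $Z$. Then $\EE[1-e^{-\LL(g)}]=\psi_\infty(\EE[1-e^{-g(X)}])$, and $\psi_\infty(t)\sim\mu t$ as $t\to0$. So if $\PP(X>x)$ is regularly varying with index $-\alpha<0$, then $\LL\in\RV(\R_+,\alpha,m)$, where $m$ is the image of $\alpha x^{-\alpha-1}dx$ under $x\mapsto\delta_x$.

\begin{example}
Let the right tail be as above, and let $\PP(X\le-x)=(\log x)^{-\beta}$ for large $x$, with $0<\beta<1$. Then \eqref{eq:L} holds and \eqref{eq:D} fails. Lemma~\ref{lem:compare} gives $\log(H(x)/H_\infty(x))\asymp(\log x)^{1-\beta}$. Since $H(c_n)\sim H_\infty(b_n)$ and $\log c_n\asymp n$, Potter's bounds yield $\log(b_n/c_n)\asymp n^{1-\beta}$. The limit law is unchanged, but the scale shrinks by a stretched exponential factor.
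\end{example}

\begin{example}\label{ex:compensate}
Let $Z=2$, and let the negative part of the law of $X$ be given by $\PP(X=-e^{2^j})=2^{-j-1}$, $j\ge1$. Then $\log x\,\PP(X\le-x)$ is bounded, but $\log x\,\PP(-2x<X\le-x)$ does not tend to $0$. So if the right tail is regularly varying with negative index, no scaling of $M_n$ has a finite non-zero limit.

We now choose a right tail for which a limit does exist. Put $\zeta(\lambda)=\EE e^{-\lambda X^-}\ge1/2$. As $\lambda\to0$,
\[
1-\zeta(\lambda)\le\sqrt\lambda+\PP(X^->\lambda^{-1/2})=O\big(1/\log(1/\lambda)\big).
\]
So $B(\lambda)=\zeta(\lambda)^{\log_2\lambda}$ satisfies $1\le B\le A$ on $(0,1]$. Define
\[
\PP(X>x)=\eta\int_0^1e^{-\lambda x}B(\lambda)\,d\lambda,\qquad x\ge0,
\]
with $\eta$ chosen so that $\PP(X>0)=1/2$. Then $\PP(X>x)\asymp1/x$ as $x\to\infty$. Since $\tau_{x}\ge\tau_\infty$, Assumptions~\ref{ass:H} hold with $c_n=2^n$ and $s_n=2^{-n}$. Note that $W$ is a constant.

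Take a subsequence satisfying \eqref{eq:pi}. By Lemma~\ref{lem:SH} and bounded convergence,
\[
\zeta(\lambda/c_n)^n=\EE\big[2^{-n}Z_n^{c_n/\lambda}\big]\to W\hat\pi(\lambda).
\]
As $B$ is bounded, $\hat\pi(\lambda)>0$ and $B(\lambda/c_n)\to1/(W\hat\pi(\lambda))$. Hence
\[
2^n\PP(X>xc_n)\to\sigma((x,\infty)):=\eta\int_0^\infty\frac{e^{-\lambda x}}{W\hat\pi(\lambda)}\,d\lambda,\qquad x>0.
\]
So \eqref{eq:m} holds, with $m$ the image of $2\sigma$ under $x\mapsto\delta_x$. By Fubini's theorem, $W\int\sigma((x+y,\infty))\,\pi(dy)=\eta/x$. Proposition~\ref{prop:key} then gives
\[
\EE e^{-N_n(g)}\to\exp\Big\{-\eta\sum_{k\ge0}2^{-k}\int_0^\infty\big(1-e^{-2^kg(x)}\big)\frac{dx}{x^2}\Big\}.
\]
This limit does not depend on the subsequence. Thus $N_n$ converges on $\R_+$ to an ScDPPP of index $1$, and $\PP(M_n\le2^nx)\to e^{-2\eta/x}$. Yet, by the first paragraph, $\PP(X>x)$ is not regularly varying. So the converse in Corollary~\ref{cor:stable} fails on the half-line.
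\end{example}

\appendix
\section{List of Notation}

\begin{center}
\begin{tabular}{ll}
$\X$, $\X_\eps$, $\MM$, $\CC$ & state space, its part outside $[-\eps,\eps]$, point measures, test functions\\
$\|\nu\|$, $\Sc_b$, $\Fb$ & largest modulus of an atom, scaling, tail of $\|\LL\|$\\
$\ell_m$, $\Lambda_m$, $N_*(m)$ & Laplace exponents and limit process; see \eqref{eq:Nstar} and \eqref{eq:Lambda}\\
$\psi_x$, $\tau_x$, $a_n$, $W$, $\phi$ & norming quantities; see Subsection~\ref{sub:norm}\\
$\T^x$, $Z_n^x$ & thinned tree and its generation sizes; see Section~\ref{sec:thin}\\
$D_v$, $U_v$, $\pi$ & path sums and limiting profile; see Section~\ref{sec:limit}
\end{tabular}
\end{center}

\end{document}
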